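\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lk}{\operatorname{lk}}

\numberwithin{equation}{section}

\begin{document}

\title[The genus two handlebody group]{The genus two handlebody group is virtually a right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The genus-$g$ handlebody group is the mapping class group of an orientable $3$-dimensional handlebody of genus $g$.
We prove that the genus-$2$ handlebody group contains an explicit right-angled Artin group on six generators as a subgroup of index $96$, and deduce that it is not quasi-isometrically rigid.
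This settles the genus two case of a problem of Andrew, Hensel, Hughes and Wade.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The genus-$g$ {\it handlebody group} $\mathcal H_g$ consists of the orientation-preserving self-homeomorphisms of an orientable handlebody of genus $g$, taken up to isotopy.
It embeds in the mapping class group of the boundary surface, and it maps onto the outer automorphism group of a free group of rank $g$.
The kernel of the latter map is called the {\it twist group}.

A basic question about a finitely generated group is whether its large-scale geometry determines it.
Two groups are {\it commensurable} if they have isomorphic subgroups of finite index, and {\it weakly commensurable} if they have subgroups of finite index that become isomorphic after dividing by finite normal subgroups.
A finitely generated group is {\it quasi-isometrically rigid} if every finitely generated group quasi-isometric to it is weakly commensurable to it.
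The mapping class groups of closed orientable surfaces of genus at least two have this property \cite{BKMM}.
Andrew, Hensel, Hughes and Wade ask in \cite[Problem 13]{AHHW} whether the handlebody groups have it as well.

For $g \geq 3$, the group $\mathcal H_g$ is known to be rigid with respect to commensurations \cite{H1} and to measure equivalence \cite{He-Ho}.
These theorems do not cover the genus two.
In that case, Hamenst\"adt and Hensel \cite{Ha-He} constructed a proper cocompact action of $\mathcal H_2$ on a CAT(0) cube complex, and Chesser \cite{Ch} used it to show that $\mathcal H_2$ is hierarchically hyperbolic.
In every genus, a finite presentation of $\mathcal H_g$ was given in \cite{W}, and right-angled Artin subgroups were studied in \cite{Ku}.
The twist group is generated by the twists about disks \cite{Lu}, and it is not finitely generated when $g \geq 2$ \cite{McC1}.

Our main result identifies the genus-$2$ handlebody group up to finite index.

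\begin{theorem}
The group $\mathcal H_2$ has a subgroup $\mathcal A$ of index $96$ with the presentation
$$\langle ~\alpha_1, \alpha_2, \alpha_3, \beta_1, \beta_2, \beta_3 ~|~ [\alpha_i, \alpha_j] = [\alpha_i, \beta_j] = 1 \text{ for } i \neq j ~\rangle.$$
In particular, $\mathcal H_2$ is virtually a right-angled Artin group.
\label{thm:main}
\end{theorem}

The generator $\alpha_i$ is the square of a twist about a disk, and $\beta_i$ is the product of the same twist with an involution.
They are defined in Section \ref{sec:disks}.
Along the way we find that the twist group in genus two is the right-angled Artin group of the Farey graph (Theorem \ref{thm:twist_group}).

From Theorem \ref{thm:main} we obtain a negative answer to the rigidity problem in genus two.
We make no claim about that problem in higher genus.

\begin{theorem}
The group $\mathcal H_2$ is not quasi-isometrically rigid.
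In fact, there are right-angled Artin groups $G_2, G_3, \ldots$, all quasi-isometric to $\mathcal H_2$, such that no two of the groups $\mathcal H_2, G_2, G_3, \ldots$ are weakly commensurable.
\label{thm:not_rigid}
\end{theorem}

Theorem \ref{thm:main} has several other consequences.
In the following, (2) is the genus two case of \cite[Problem 22]{AHHW}, and (4) shows that the theorem of \cite{He-Ho} does not extend to genus two.

\begin{corollary}
The group $\mathcal H_2$ has the following properties.
\begin{enumerate}
\item It is virtually compact special, and it is linear over $\mathbb Z$.
\item It is good in the sense of Serre.
\item Each of its finitely generated subgroups is finitely presented.
\item It is measure equivalent to a finitely generated group that is not weakly commensurable to it.
\end{enumerate}
\label{cor:properties}
\end{corollary}

The proof of Theorem \ref{thm:main} uses the tree dual to the complex of non-separating disks, which comes from \cite{C-M} and also underlies the cube complex of \cite{Ha-He}.
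We regard the handlebody as the product of a one-holed torus with an interval, show that the vertical disks span a fundamental domain for the action of the twist group on this tree, and compute the stabilizers.
Theorem \ref{thm:not_rigid} is then proved by combining a result of Behrstock, Januszkiewicz and Neumann \cite{BJN} with an averaging argument that obstructs commensurability.

From now on, $V$ is an oriented handlebody of genus two, $\Sigma = \partial V$, and $\mathcal H = \mathcal H_2$.
Disks in $V$ are properly embedded, and we use the same symbol for a disk or a homeomorphism and for its isotopy class.
Homeomorphisms are composed from right to left.
We freely use the standard facts that an element of $\mathcal H$ is determined by its restriction to $\Sigma$, and that a disk is determined by its boundary (see \cite{H2}).
Finally, note that two weakly commensurable groups that are virtually torsion-free are commensurable, since suitable torsion-free subgroups of both embed with finite index in a common quotient.

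\section{Non-separating disks in a handlebody}
\label{sec:disks}

Let $S$ be the one-holed torus obtained from $\mathbb R^2 / \mathbb Z^2$ by replacing the origin with its circle of tangent directions.
We identify $V$ with $S \times [-1, 1]$, so that $H_1(V) = \mathbb Z^2$.
The action on $H_1(V)$ gives a homomorphism $\rho : \mathcal H \to \GL(2, \mathbb Z)$, whose kernel we denote by $\mathcal L$.
By Nielsen's theorem, the outer automorphism group of $\pi_1(V)$ is $\GL(2, \mathbb Z)$, so $\mathcal L$ is the twist group.

It is well known that $\rho$ has a section.
The linear action of $\GL(2, \mathbb Z)$ on the torus induces an action on $S$, and for $M \in \GL(2, \mathbb Z)$ we set
$$\widehat M (p, s) = (Mp, (\det M) s).$$
This is an orientation-preserving homeomorphism of $V$, the map $M \mapsto \widehat M$ is a homomorphism, and $\rho(\widehat M) = M$.
Hence each element of $\mathcal H$ is uniquely written as $l \widehat M$ with $l \in \mathcal L$.

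A {\it slope} is a primitive vector of $\mathbb Z^2$, taken up to sign.
The {\it Farey complex} $\mathcal F$ has the slopes as its vertices.
Two slopes span an edge if they form a basis of $\mathbb Z^2$, and three pairwise adjacent slopes span a triangle.
An edge $\{v, w\}$ lies in exactly two triangles, whose third vertices are $v + w$ and $v - w$.
Recall that $\mathcal F$ is realized as a tessellation of the hyperbolic plane by ideal triangles, on which $\GL(2, \mathbb Z)$ acts by isometries.

For a slope $v$, the segment from $0$ to $v$ gives a non-separating arc in $S$.
The product of this arc with $[-1, 1]$ is a non-separating disk $D_v$ in $V$, which we call a {\it vertical disk}.
If $\{v, w\}$ is an edge of $\mathcal F$, then $D_v$ and $D_w$ are disjoint, while $D_{v+w}$ and $D_{v-w}$ meet in the single arc lying over the point $(v + w)/2$.
Let $\delta_v \in \mathcal L$ be the twist about $D_v$ whose restriction to $\Sigma$ is the left Dehn twist about $\partial D_v$.
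Since $\widehat M$ preserves the orientation and sends $D_v$ to $D_{Mv}$, we have
\begin{equation}
\widehat M \delta_v \widehat M^{-1} = \delta_{Mv}.
\label{eq:conjugation}
\end{equation}

\smallskip

We can now define the generators in Theorem \ref{thm:main}.
Put $v_1 = (1, 0)$, $v_2 = (0, 1)$ and $v_3 = (-1, -1)$, with indices taken modulo $3$.
These slopes span a triangle $\Delta$ of $\mathcal F$.
Let $M_i$ be the involution in $\GL(2, \mathbb Z)$ that fixes $v_{i+1}$ and sends $v_{i+2}$ to $-v_{i+2}$.
We set
$$\delta_i = \delta_{v_i}, \qquad \mu_i = \widehat M_i, \qquad \alpha_i = \delta_i^2, \qquad \beta_i = \delta_i \mu_i.$$
Let $W$ be the subgroup of $\GL(2, \mathbb Z)$ generated by $M_1$, $M_2$ and $M_3$, and let $\mathcal R = \rho^{-1}(W)$.

\begin{lemma}
The group $W$ acts simply transitively on the triangles of $\mathcal F$.
The three sides of $\Delta$ lie in distinct $W$-orbits, and the stabilizer in $W$ of the side $\{v_{i+1}, v_{i+2}\}$ is $\{1, M_i\}$.
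The index of $\mathcal R$ in $\mathcal H$ is $12$.
\label{lem:reflections}
\end{lemma}

\begin{proof}
The matrix $M_i$ acts on the hyperbolic plane as the reflection in the side $\{v_{i+1}, v_{i+2}\}$ of $\Delta$.
The reflections in the sides of an ideal triangle generate the free product of three groups of order two, and this group is simply transitive on the triangles of the resulting tessellation, which here is $\mathcal F$.
Since $M_i^2 = 1$, the group $W$ maps isomorphically onto this reflection group.
This proves the first assertion.

The stabilizer of a side permutes the two triangles containing it freely, so it has order two.
Each $M_i$ is the identity modulo $2$, while $v_1$, $v_2$, $v_3$ are distinct modulo $2$.
Thus no element of $W$ sends one side of $\Delta$ to another.
Finally, the stabilizer of $\Delta$ in $\GL(2, \mathbb Z)$ consists of the six permutations of the vectors $v_1$, $v_2$, $v_3$ and their negatives.
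So $W$ has index $12$ in $\GL(2, \mathbb Z)$, and $\mathcal R$ has index $12$ in $\mathcal H$.
\end{proof}

By a {\it pair} (respectively a {\it triple}) we mean a set of two (respectively three) non-separating disks in $V$ that are mutually disjoint and non-isotopic.

\begin{lemma}
A pair cuts $V$ into a $3$-ball.
A triple cuts $V$ into two $3$-balls, each containing one copy of each of the three disks.
Every pair is contained in a triple, and $\mathcal H$ acts transitively on the triples.
\label{lem:pairs_and_triples}
\end{lemma}

\begin{proof}
Let $\{D, E\}$ be a pair.
Cutting $V$ along $D$, we get a solid torus with two copies of $D$ on its boundary.
If $E$ were not a meridian disk of this solid torus, it would cut off a $3$-ball containing zero, one or two of these copies.
Then $E$ would be inessential, isotopic to $D$, or separating in $V$, respectively.
So $E$ is a meridian disk, and $D \cup E$ cuts $V$ into a $3$-ball $B$.

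A disk $F$ in $B$, disjoint from the four copies of $D$ and $E$, is essential in $V$ and isotopic to neither $D$ nor $E$ exactly when two of the copies lie on each side of it.
Such a disk is non-separating in $V$ exactly when each side contains one copy of $D$ and one copy of $E$.
This gives the description of triples, and shows that $\{D, E\}$ lies in a triple.

Given two triples, choose an orientation-preserving homeomorphism from one of the balls of the first to one of the balls of the second, matching the copies of the disks.
It determines an orientation-preserving map on the three copies in the boundary of the other ball.
This map extends over the complementary pair of pants, and then over the ball.
We obtain an element of $\mathcal H$ sending the first triple to the second.
\end{proof}

Let $D$ be any non-separating disk in $V$.
Once a transverse orientation of $D$ is chosen, the intersection number with $D$ is an epimorphism $H_1(V) \to \mathbb Z$.
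We call a generator of its kernel the {\it slope of $D$}.
The slope of $D_v$ is $v$, so distinct slopes give non-isotopic vertical disks.
Thus the edges and the triangles of $\mathcal F$ give pairs and triples, which we also call {\it vertical}.
If $D$ has slope $v$ and $h \in \mathcal H$, then $h(D)$ has slope $\rho(h) v$.
In particular, $\mathcal L$ preserves slopes.

\begin{lemma}
Each $\mathcal L$-orbit of pairs contains exactly one vertical pair, and each $\mathcal L$-orbit of triples contains exactly one vertical triple.
\label{lem:vertical}
\end{lemma}

\begin{proof}
Let $\tau_0$ be the vertical triple given by $\Delta$.
By Lemma \ref{lem:pairs_and_triples}, any triple has the form $l \widehat M(\tau_0)$ with $l \in \mathcal L$, and $\widehat M(\tau_0)$ is vertical.
So every orbit of triples contains a vertical one.
The same follows for pairs, since each pair lies in a triple.
The uniqueness holds because $\mathcal L$ preserves slopes.
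\end{proof}

\section{The complex of non-separating disks}
\label{sec:complex}

Let $\mathcal D(V)$ be the simplicial complex whose vertices, edges and $2$-simplices are the non-separating disks, the pairs and the triples in $V$.
We need two known facts about it.
The complex $\mathcal D(V)$ is contractible \cite[Theorem 5.4]{McC2}, and the link of each of its vertices is a tree (\cite[Theorem 4.2]{C}; see \cite[Section 3]{C-K}).

Let $\mathcal T$ be the bipartite graph with a black vertex for each triple and a white vertex for each pair, in which each triple is joined to the three pairs it contains.
The group $\mathcal H$ acts on $\mathcal T$ preserving the colors.
The following is due to Cho and McCullough \cite{C-M}, and we recall the short argument.

\begin{theorem}
The graph $\mathcal T$ is a tree.
\label{thm:tree}
\end{theorem}

\begin{proof}
The barycentric subdivision of $\mathcal D(V)$ is obtained from $\mathcal T$ by attaching one cone for each vertex of $\mathcal D(V)$, along the subdivided link of that vertex.
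Since the links are contractible, each cone deformation retracts to its base.
Hence $\mathcal T$ is a deformation retract of the contractible complex $\mathcal D(V)$.
\end{proof}

A subtree of $\mathcal T$ is a {\it fundamental domain} for a subgroup of $\mathcal H$ if it contains exactly one vertex from each orbit of vertices and exactly one edge from each orbit of edges.
Let $\mathcal T_0$ be the subgraph of $\mathcal T$ spanned by the vertical pairs and triples.
It is the barycentric subdivision of the tree dual to $\mathcal F$.
Let $\mathcal Y \subset \mathcal T_0$ be the tripod spanned by the triple $\{D_{v_1}, D_{v_2}, D_{v_3}\}$ and its three pairs.

\begin{theorem}
The subtree $\mathcal T_0$ is a fundamental domain for $\mathcal L$, and the tripod $\mathcal Y$ is a fundamental domain for $\mathcal R$.
\label{thm:domain}
\end{theorem}

\begin{proof}
For the vertices, the first assertion is Lemma \ref{lem:vertical}.
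Given an edge of $\mathcal T$, an element of $\mathcal L$ that makes its triple vertical sends the edge into $\mathcal T_0$.
Two edges of $\mathcal T_0$ in one $\mathcal L$-orbit have the same endpoints, and so they coincide.

The group $\mathcal R$ consists of the elements $l \widehat M$ with $l \in \mathcal L$ and $M \in W$, and each $\widehat M$ preserves $\mathcal T_0$.
So the $\mathcal R$-orbits in $\mathcal T$ correspond bijectively to the $W$-orbits in $\mathcal T_0$.
By Lemma \ref{lem:reflections}, each of the latter meets $\mathcal Y$ exactly once.
\end{proof}

\section{The genus two handlebody group}
\label{sec:presentations}

We now prove Theorem \ref{thm:main}.
The tool is the following form of the theorem of Bass and Serre \cite[Chapter I, Theorem 10]{S}.
If a group acts on a tree without inversions and has a subtree as a fundamental domain, then it is the free product of the stabilizers of the vertices of that subtree, amalgamated along the stabilizers of its edges.

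For an edge or a triangle $\sigma$ of $\mathcal F$, we write $\mathcal L_\sigma$ and $\mathcal R_\sigma$ for the stabilizers in $\mathcal L$ and $\mathcal R$ of the corresponding vertical pair or triple.

\begin{lemma}
If $\sigma = \{u, v, w\}$ is a triangle of $\mathcal F$, then $\mathcal L_\sigma$ is the free abelian group with basis $\delta_u$, $\delta_v$, $\delta_w$.
If $\sigma = \{v, w\}$ is an edge of $\mathcal F$, then
$$\mathcal L_\sigma = \langle ~\delta_v~ \rangle \oplus \langle ~\delta_w~ \rangle \oplus \langle ~\delta_{v+w}, \delta_{v-w}~ \rangle,$$
where the first two factors are infinite cyclic and the last is free of rank two.
\label{lem:twist_stabilizers}
\end{lemma}

\begin{proof}
Let $h \in \mathcal L_\sigma$.
Since $h$ preserves slopes, it preserves each disk $D_v$ with $v \in \sigma$.
Since $h$ acts trivially on $\Hom(H_1(V), \mathbb Z)$, it also preserves the transverse orientation of each of these disks.
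Let $\Sigma'$ be the punctured surface obtained by removing their boundary circles from $\Sigma$.
Then $h$ induces a mapping class of $\Sigma'$ that fixes every puncture.
This defines a homomorphism from $\mathcal L_\sigma$ to the pure mapping class group of $\Sigma'$.
Its kernel is the free abelian group with basis $\{\delta_v \mid v \in \sigma\}$, by \cite[Lemma 3.17 and Proposition 3.20]{F-M}.

If $\sigma$ is a triangle, then $\Sigma'$ consists of two $3$-punctured spheres by Lemma \ref{lem:pairs_and_triples}.
Its pure mapping class group is trivial, and the first assertion follows.

If $\sigma = \{v, w\}$, then $\Sigma'$ is a $4$-punctured sphere.
Its pure mapping class group is freely generated by the Dehn twists about any two circles with geometric intersection number two \cite[Section 4.2.4]{F-M}.
The circles $\partial D_{v+w}$ and $\partial D_{v-w}$ lie in $\Sigma'$.
They are essential, non-peripheral and non-isotopic there, because the slopes $v$, $w$, $v + w$ and $v - w$ are distinct.
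As they meet in two points, their geometric intersection number is two.
Thus the elements $\delta_{v+w}$ and $\delta_{v-w}$ of $\mathcal L_\sigma$ are sent to a free basis of the pure mapping class group.
They commute with $\delta_v$ and $\delta_w$, which gives the second assertion.
\end{proof}

This already determines the twist group, and with it the whole of $\mathcal H$.

\begin{theorem}
The twist group $\mathcal L$ has the presentation
$$\langle ~\delta_v \ (v \text{ a slope}) ~|~ [\delta_v, \delta_w] = 1 \text{ for each edge } \{v, w\} \text{ of } \mathcal F ~\rangle,$$
and $\mathcal H = \mathcal L \rtimes \GL(2, \mathbb Z)$, where $M$ acts by $\delta_v \mapsto \delta_{Mv}$.
\label{thm:twist_group}
\end{theorem}

\begin{proof}
Apply the theorem of Bass and Serre to the fundamental domain $\mathcal T_0$.
By Lemma \ref{lem:twist_stabilizers}, the stabilizer of an edge of $\mathcal T_0$ equals that of its black vertex.
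The stabilizer of a white vertex is generated by the stabilizers of its two neighbors, and its defining relations already hold in them.
The triangles of $\mathcal F$ containing a given slope $v$ are connected to one another through edges containing $v$, so the amalgamations identify all the copies of $\delta_v$.
This gives the presentation, and the action is given by (\ref{eq:conjugation}).
\end{proof}

\begin{lemma}
The group $\mathcal R$ has the presentation
$$\langle ~\delta_1, \delta_2, \delta_3, \mu_1, \mu_2, \mu_3 ~|~ \mu_i^2 = 1, ~[\delta_i, \delta_j] = [\delta_i, \mu_j] = 1 \text{ for } i \neq j ~\rangle.$$
\label{lem:reflection_group}
\end{lemma}

\begin{proof}
Let $\sigma$ be $\Delta$ or one of its sides, and let $l \widehat M \in \mathcal R_\sigma$.
Looking at slopes, we see that $M$ preserves $\sigma$.
Hence $\widehat M \in \mathcal R_\sigma$, and so $l \in \mathcal L_\sigma$.
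That is, $\mathcal R_\sigma$ is the semidirect product of $\mathcal L_\sigma$ with the stabilizer of $\sigma$ in $W$.

By Lemmas \ref{lem:reflections} and \ref{lem:twist_stabilizers}, the group $\mathcal R_\Delta$ is free abelian with basis $\delta_1$, $\delta_2$, $\delta_3$.
It is also the stabilizer of each of the three edges of $\mathcal Y$.
Next, let $\sigma = \{v_{i+1}, v_{i+2}\}$.
By (\ref{eq:conjugation}), the involution $\mu_i$ commutes with $\delta_{i+1}$ and $\delta_{i+2}$, and it exchanges the two basis elements of the free factor of $\mathcal L_\sigma$, one of which is $\delta_i$.
Therefore
$$\mathcal R_\sigma = \langle ~\delta_{i+1}~ \rangle \oplus \langle ~\delta_{i+2}~ \rangle \oplus \langle ~\delta_i, \mu_i ~|~ \mu_i^2 = 1~ \rangle.$$
By Theorem \ref{thm:domain}, the group $\mathcal R$ is the free product of these three groups amalgamated along $\mathcal R_\Delta$, and the presentation follows.
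\end{proof}

It remains to remove the torsion.
This is done by the next lemma, which is in the spirit of the comparison of right-angled Artin and Coxeter groups in \cite{D-J}.

\begin{lemma}
Let $X$ be a set, $Y$ a subset of $X$, and $R$ a set of words in $X$.
In the group
$$G = \langle ~X, \delta, \mu ~|~ R, ~\mu^2, ~[\delta, x] \ (x \in X), ~[\mu, y] \ (y \in Y) ~\rangle,$$
the set $X$ and the elements $\alpha = \delta^2$ and $\beta = \delta \mu$ generate a subgroup of index two with the presentation
$$\langle ~X, \alpha, \beta ~|~ R, ~[\alpha, x] \ (x \in X), ~[\beta, y] \ (y \in Y) ~\rangle.$$
\label{lem:index_two}
\end{lemma}

\begin{proof}
Consider the epimorphism $G \to \mathbb Z / 2\mathbb Z$ sending $\delta$ and $\mu$ to $1$, and $X$ to $0$.
We apply the Reidemeister--Schreier method to its kernel, with the transversal $\{1, \delta\}$.
The generators are $x$ and $x' = \delta x \delta^{-1}$ for $x \in X$, together with $\alpha$, $\beta$ and $\beta' = \mu \delta^{-1}$.
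Rewriting each relator of $G$ and its conjugate by $\delta$, we obtain the words of $R$, their copies in the letters $x'$, and the relations
$$\beta' \beta = \beta \beta' = 1, \qquad x' = x, \qquad \alpha x \alpha^{-1} = x', \qquad \beta' y' \beta'^{-1} = y, \qquad \beta y \beta^{-1} = y',$$
for $x \in X$ and $y \in Y$.
Eliminating $\beta'$ and the letters $x'$ gives the stated presentation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the presentation of Lemma \ref{lem:reflection_group}, the generator $\delta_1$ commutes with every generator other than $\mu_1$.
So Lemma \ref{lem:index_two} applies with $\delta = \delta_1$, $\mu = \mu_1$ and $Y = \{\delta_2, \delta_3\}$.
It gives a subgroup of index two, whose presentation is obtained by writing $\alpha_1$, $\beta_1$ in place of $\delta_1$, $\mu_1$ and dropping the relation $\mu_1^2 = 1$.
The lemma applies in the same way to $\delta_2$, $\mu_2$ in this subgroup, and then to $\delta_3$, $\mu_3$.
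We arrive at a subgroup $\mathcal A$ of index $8$ in $\mathcal R$ with the required presentation.
By Lemma \ref{lem:reflections}, its index in $\mathcal H$ is $96$.
\end{proof}

For a finite simple graph $\Lambda$, we denote by $A(\Lambda)$ its {\it right-angled Artin group}.
It is generated by the vertices of $\Lambda$, subject to the relations that adjacent vertices commute.
Thus $\mathcal A = A(\Gamma)$, where $\Gamma$ consists of the triangle $\alpha_1 \alpha_2 \alpha_3$ and three more vertices $\beta_i$, with $\beta_i$ joined to $\alpha_{i+1}$ and $\alpha_{i+2}$.

\begin{proof}[Proof of Corollary \ref{cor:properties}]
(1) The Salvetti complex of $\Gamma$ is a compact special cube complex with fundamental group $\mathcal A$.
Finitely generated right-angled Artin groups are linear over $\mathbb Z$ \cite{D-J}, and a faithful representation of $\mathcal A$ induces a faithful representation of $\mathcal H$.

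(2) Finitely generated right-angled Artin groups are good \cite{Lo}, and a group commensurable to a good group is good \cite[Lemma 3.2]{GJZ}.

(3) By \cite{Dr}, every finitely generated subgroup of $A(\Lambda)$ is finitely presented if $\Lambda$ has no induced cycle of length at least four.
This holds for $\Gamma$, and the property passes to overgroups of finite index.

(4) The groups $\mathbb Z$ and $\mathbb Z^2$ are orbit equivalent \cite{O-W}.
Two graph products over the same finite graph are orbit equivalent, and so measure equivalent, if their corresponding vertex groups are orbit equivalent \cite[Proposition 4.2]{Ho-Hu}.
Hence $\mathcal H$ is measure equivalent to the graph product of six copies of $\mathbb Z^2$ over $\Gamma$.
This torsion-free group contains $\mathbb Z^6$, whereas $\mathcal A$ has cohomological dimension three.
So it is not weakly commensurable to $\mathcal H$.
\end{proof}

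\begin{remark}
Theorem \ref{thm:main} has no analogue for the closest relatives of $\mathcal H_2$.
For $g \geq 3$, the Dehn function of $\mathcal H_g$ is exponential \cite{Ha-He}, so $\mathcal H_g$ is not even quasi-isometric to a right-angled Artin group.
The mapping class group of $\Sigma$ is not commensurable to a right-angled Artin group either \cite[Proposition 7.2]{CLM}.
\end{remark}

\section{Groups quasi-isometric to the genus two handlebody group}
\label{sec:quasi_isometry}

This section is devoted to Theorem \ref{thm:not_rigid}.
By attaching an {\it ear} to an edge of a graph, we mean adding a new vertex, the ear, joined only to the two ends of that edge.
The graph $\Gamma$ is obtained from a triangle by attaching one ear to each edge.
For $k \geq 1$, let $\Lambda_k$ be obtained from two triangles $abc$ and $abd$ sharing the edge $ab$, by attaching $k$ ears to the edge $ad$ and one ear to each of the other four edges.
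We set $G_k = A(\Lambda_k)$.
In any of these graphs, the vertices and edges of the original triangles will be called {\it core} vertices and {\it core} edges.

A {\it $2$-tree} is a simplicial complex obtained from a $2$-simplex by successively gluing on finitely many new $2$-simplices, each along a single edge.
It is {\it irreducible} if no vertex is adjacent to all the others.
It is {\it maximally branched} if each $2$-simplex shares either exactly one or all three of its edges with other $2$-simplices.
By \cite[Corollary 1.2]{BJN}, the right-angled Artin groups of the $1$-skeleta of any two irreducible, maximally branched $2$-trees are quasi-isometric.

\begin{lemma}
Each $G_k$ is quasi-isometric to $\mathcal H$.
\label{lem:quasi_isometric}
\end{lemma}

\begin{proof}
The graphs $\Gamma$ and $\Lambda_k$ are the $1$-skeleta of $2$-trees.
A triangle of core vertices shares all three of its edges, and a triangle containing an ear shares exactly one.
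No vertex is adjacent to all the others: an ear has only two neighbors, and a core vertex is not adjacent to an ear on a core edge that does not contain it.
So $G_k$ is quasi-isometric to $\mathcal A$, which has finite index in $\mathcal H$.
\end{proof}

To distinguish these groups, we compare lengths of certain cyclic subgroups with ranks of certain free groups.
Obstructions of this kind were used for the right-angled Artin groups of trees in \cite{CKZ}.

Let $\Lambda$ be $\Gamma$ or one of the $\Lambda_k$, and let $G = A(\Lambda)$.
For a set $X$ of vertices, let $\langle X \rangle$ be the subgroup it generates, and let $\lk X$ be the set of vertices adjacent to all the vertices of $X$.
We use the centralizer theorem of Servatius \cite{Se} in the following form.
The centralizer of a non-trivial power of a vertex $x$ is $\langle x \rangle \oplus \langle \lk \{x\} \rangle$.
If a non-trivial element is not conjugate to a power of a vertex, then its centralizer is isomorphic to $\mathbb Z^r \oplus \langle \lk X \rangle$, for some $r \geq 1$ and some set $X$ of at least two vertices.

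We call an element of $G$ {\it singular} if it is conjugate to a non-trivial power of a core vertex.

\begin{lemma}
Let $K$ be a subgroup of finite index in $G$.
\begin{enumerate}
\item A non-trivial element $g$ of $K$ is singular if and only if its centralizer in $K$ contains elements $g_1$, $g_2$, $g_3$, $g_4$ such that $g_i$ and $g_j$ commute exactly when $|i - j| \leq 1$.
\item A singular element lying in $\langle X \rangle$ is conjugate in $\langle X \rangle$ to a power of a core vertex belonging to $X$.
\end{enumerate}
\label{lem:singular}
\end{lemma}

\begin{proof}
(1) Suppose that $g = h x^n h^{-1}$ for a core vertex $x$.
Choose a triangle $xyz$ of core vertices, an ear $p$ on $xy$ and an ear $q$ on $xz$.
For a suitable $N \geq 1$, the conjugates by $h$ of $p^N$, $y^N$, $z^N$, $q^N$ lie in $K$, and they are as required.

Suppose that $g$ is not singular.
The two neighbors of an ear are adjacent.
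The common neighbors of two adjacent vertices are pairwise non-adjacent, since $\Lambda$ contains no complete graph on four vertices.
The common neighbors of two non-adjacent vertices are pairwise adjacent, since $\Lambda$ has no induced cycle of length four.
So in every case the centralizer of $g$ in $G$ is the direct sum of an abelian group and a possibly trivial free group.
If it contained $g_1, \ldots, g_4$ as in the statement, then each $g_i$ would fail to commute with some $g_j$, and so would have non-trivial image in the free group.
Commutation is transitive on the non-trivial elements of a free group.
Hence $g_1$ and $g_3$ would commute, a contradiction.

\smallskip

\noindent (2) Let $h x^n h^{-1} \in \langle X \rangle$, where $x$ is a core vertex and $n \neq 0$.
Let $\pi : G \to \langle X \rangle$ be the retraction that kills the vertices outside $X$.
Then $h x^n h^{-1} = \pi(h) \pi(x)^n \pi(h)^{-1}$.
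This element is non-trivial, so $x \in X$ and $\pi(x) = x$.
\end{proof}

Let $e = xy$ be a core edge of $\Lambda$.
The common neighbors of $x$ and $y$ form a basis of a free group $F_e$, of some rank $r(e) \geq 2$.
For any non-zero integers $m$ and $n$, the common centralizer of $x^m$ and $y^n$ is
$$C_e = \langle x \rangle \oplus \langle y \rangle \oplus F_e.$$
Let $p(e) \in \{1, 2\}$ be the number of core vertices in the basis of $F_e$, and define the {\it weight} of $e$ by
$$\omega(e) = \frac{r(e) - 1}{p(e)}.$$
Every core edge of $\Gamma$ has weight $1$.
In $\Lambda_k$, the edge $ad$ has weight $k$, and the other four core edges have weight $1$.

Now let $\Lambda'$ also be $\Gamma$ or one of the $\Lambda_k$, and let $G' = A(\Lambda')$.
Suppose that $f : K \to K'$ is an isomorphism between subgroups of finite index in $G$ and $G'$.
After shrinking $K$, we may assume that it is normal in $G$.
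Fix $N \geq 1$ such that $K$ contains all $N$-th powers.
By Lemma \ref{lem:singular} (1), both $f$ and $f^{-1}$ send singular elements to singular elements.
Thus, for a core vertex $z$ of $\Lambda$ and $g \in G$, the element $f(g z^N g^{-1})$ is conjugate to $(z')^{N'}$ for a core vertex $z'$ of $\Lambda'$ and an integer $N' \neq 0$.
The integer $N'$ is unique, as can be seen in the abelianization of $G'$.
We set
$$\lambda_z(g) = |N'| / N.$$
Multiplying $g$ on the left by an element of $K$ only conjugates $f(g z^N g^{-1})$.
So $\lambda_z$ is a function on the finite group $Q = G / K$.

\begin{lemma}
Let $e$ be a core edge of $\Lambda$ with $p(e) = 1$, and let $z$ be the core vertex in the basis of $F_e$.
For each $g \in G$, there is a core edge $e'$ of $\Lambda'$ such that the average of $\lambda_z(gh)$, as $h$ ranges over the image of $F_e$ in $Q$, equals $\omega(e) / \omega(e')$.
\label{lem:average}
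\end{lemma}

\begin{proof}
Write $e = xy$.
The elements $f(g x^N g^{-1})$ and $f(g y^N g^{-1})$ are singular and generate a free abelian group of rank two.
After a conjugation in $G'$, the first is a power of a core vertex $x'$, and then the second lies in $\langle x' \rangle \oplus \langle \lk \{x'\} \rangle$.
By Lemma \ref{lem:singular} (2), a further conjugation within this subgroup turns the second into a power of a core vertex $y'$, and it does not change the first.
Since the two elements are independent, $y' \neq x'$, and so $e' = x'y'$ is a core edge of $\Lambda'$.
We have thus found $g' \in G'$ such that the isomorphism
$$\varphi : K \to K'' = g'^{-1} K' g', \qquad \varphi(u) = g'^{-1} f(g u g^{-1}) g',$$
sends $x^N$ and $y^N$ to powers of $x'$ and $y'$.
Taking centralizers, we see that $\varphi(K \cap C_e) = K'' \cap C_{e'}$.

Let $E$ and $E'$ be the images of $K \cap C_e$ and $K'' \cap C_{e'}$ under the projections to $F_e$ and $F_{e'}$.
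They have finite indices, say $n$ and $n'$, and hence have trivial centers.
So the kernels of the two projections are the centers of $K \cap C_e$ and $K'' \cap C_{e'}$, and $\varphi$ induces an isomorphism $\overline \varphi : E \to E'$.
Comparing the ranks of these free groups, we get $n(r(e) - 1) = n'(r(e') - 1)$, that is,
\begin{equation}
n \, \omega(e) = n' \, p(e') \, \omega(e').
\label{eq:rank}
\end{equation}

Let $\mathcal P$ be the collection of the cyclic subgroups $P_h = E \cap h \langle z \rangle h^{-1}$, where $h \in F_e$.
Define the {\it length} $\ell(P_h)$ to be the index of $P_h$ in $h \langle z \rangle h^{-1}$.
Since $\langle z \rangle$ is malnormal in $F_e$, the $E$-conjugacy classes in $\mathcal P$ correspond bijectively to the cycles of the permutation $Eh \mapsto Ehz$ of the $n$ cosets of $E$.
The length of $P_h$ is the length of the cycle through $Eh$.
Define a collection $\mathcal P'$ of subgroups of $E'$ and their lengths in the same way, using all the $p(e')$ core vertices in the basis of $F_{e'}$.
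The lengths of the $E'$-conjugacy classes in $\mathcal P'$ then add up to $n' p(e')$.

For $h \in F_e$, the element $\varphi(h z^N h^{-1})$ is singular, lies in $C_{e'}$, and is not central in $K'' \cap C_{e'}$.
By Lemma \ref{lem:singular} (2), it equals $h' (z')^{N'} h'^{-1}$, where $h' \in F_{e'}$ and $z'$ is a core vertex in the basis of $F_{e'}$.
By definition, $|N'| / N = \lambda_z(gh)$.
The centralizer of $h z^N h^{-1}$ in $E$ is $P_h$, and that of $h' (z')^{N'} h'^{-1}$ in $E'$ is $E' \cap h' \langle z' \rangle h'^{-1}$.
Hence $\overline \varphi$ maps the former onto the latter, sending a generator to a generator, and so
\begin{equation}
\ell(\overline \varphi(P_h)) = \lambda_z(gh) \, \ell(P_h).
\label{eq:length}
\end{equation}
The same argument for $\varphi^{-1}$ shows that $\overline \varphi^{-1}$ maps $\mathcal P'$ into $\mathcal P$.
Thus $\overline \varphi$ gives a bijection between the conjugacy classes in $\mathcal P$ and those in $\mathcal P'$.

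By (\ref{eq:length}), the number $\lambda_z(gh)$ depends only on the cycle through $Eh$.
Summing (\ref{eq:length}) over the conjugacy classes in $\mathcal P$, we obtain
$$n' p(e') = \sum_{Eh \in E \backslash F_e} \lambda_z(gh).$$
Together with (\ref{eq:rank}), this shows that the average of $\lambda_z(gh)$ over $E \backslash F_e$ is $\omega(e) / \omega(e')$.
Since $K \cap F_e \subset E$, this is also the average over the image of $F_e$ in $Q$.
\end{proof}

\begin{lemma}
If $G_k$ is commensurable to $G_m$, then $k = m$.
If $G_k$ is commensurable to $\mathcal A$, then $k = 1$.
\label{lem:not_commensurable}
\end{lemma}

\begin{proof}
Take $\Lambda = \Lambda_k$, and let $\Lambda'$ be $\Lambda_m$ or $\Gamma$.
In the latter case put $m = 1$, so that in both cases the weights in $\Lambda'$ lie between $1$ and $m$.
Suppose that $f : K \to K'$ is an isomorphism as above, and let $\overline \lambda$ be the average of $\lambda_b$ over $Q$.

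Lemma \ref{lem:average} applies, with $z = b$, to both of the edges $ac$ and $ad$.
The edge $ac$ has weight $1$, so the average of $\lambda_b$ over each left coset of the image of $F_{ac}$ in $Q$ is at most $1$.
Hence $\overline \lambda \leq 1$.
The edge $ad$ has weight $k$, so the average of $\lambda_b$ over each left coset of the image of $F_{ad}$ is at least $k/m$.
Hence $\overline \lambda \geq k/m$.
We conclude that $k \leq m$.
This proves the second assertion, and the first follows by symmetry.
\end{proof}

All the groups in question are virtually torsion-free, so for them weak commensurability is the same as commensurability.
Theorem \ref{thm:not_rigid} therefore follows from Theorem \ref{thm:main} and Lemmas \ref{lem:quasi_isometric} and \ref{lem:not_commensurable}.

\end{document}
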